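\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{The Capacity of Generalized Nearest Neighbor Decoding: A $d/(d+1)$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized nearest neighbor decoding rule of Wang and Zhang places a symbol-by-symbol front end before a Euclidean search. Its performance has been studied through random coding lower bounds. This paper asks what the rule can achieve when the codebook, the constellation and the front end are all optimized. Suppose that, with any fixed probability, the channel returns an outlier that resembles a typical output. We prove that no nearest neighbor decoder with $d$ real dimensions per channel use then achieves more than a fraction $d/(d+1)$ of the Shannon capacity, up to logarithmic terms. Multilevel codes attain this fraction whenever the information density concentrates. For Rayleigh fading with receiver channel state information that is wrong with probability $\alpha$, the Shannon pre-log is $1-\alpha$, the pre-log of the best Wang--Zhang decoder over all codebooks is exactly $\frac23(1-\alpha)$, and the pre-log with Gaussian codebooks is zero. Over all channels with $M$ inputs, the worst-case loss is a factor of order $\log\log M$.
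\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A Euclidean search over the codebook is optimal in Gaussian noise, and it is often retained on channels where it is not optimal. Wang and Zhang \cite{wz} proposed to adapt it to the channel through the generalized nearest neighbor decoding rule (GNNDR)
\begin{equation}\label{eq:wz}
\widehat m=\arg\min_m\sum_{n=1}^N\bigl|g(y_n,v_n)-f(y_n,v_n)\,x_n(m)\bigr|^2 ,
\end{equation}
where $v_n$ is the receiver's channel state information (CSI). For an i.i.d.\ $\CN(0,P)$ codebook they found the best $g$ and $f$. The resulting generalized mutual information (GMI) is
\begin{equation}\label{eq:gmi}
I_{\rm GMI}=\E\left[\log\frac{P}{\omega(Y,V)}\right],
\end{equation}
where $\omega$ is the conditional variance of the input.

The GMI describes one code ensemble. When it falls short of capacity, it does not reveal whether the codebook or the decoder is responsible. The basic question behind \eqref{eq:wz} is therefore how close a nearest neighbor decoder can come to the Shannon capacity when everything around it is chosen optimally. An answer needs a converse that holds for all codebooks and all front ends at once.

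\subsection{The Capacity of the GNNDR}

Let $C$ be the Shannon capacity. Let $C_d$ be the capacity under the GNNDR with $d$ real dimensions per channel use, optimized over codebooks, modulators and front ends. The rule \eqref{eq:wz} has $d=2$. Our results are as follows.

\begin{itemize}
\item \emph{Achievability.} Multilevel codes achieve a version of \eqref{eq:gmi} in which the conditional variance is replaced by the squared conditional mean absolute error. On every channel, with information density $i$, this gives $C_d\gtrsim\sup_\kappa\E\min\{\kappa,d(i-\kappa)^+\}$. See Theorem~\ref{thm:ach} and Corollary~\ref{cor:spec}.
\item \emph{Converse.} On a channel with outliers, the decoder extracts from an output at most $d$ times the log-likelihood ratio that distinguishes this output from an outlier. This holds for every code and every front end. See Theorem~\ref{thm:conv}.
\item \emph{The $d/(d+1)$ law.} Every discrete channel is within total variation $\alpha$ of a channel with $C_d\le\frac d{d+1}C+O(\log\log M+\log\frac1\alpha)$, where $M$ is the number of inputs. The fraction is attained when the information density concentrates. See Corollary~\ref{cor:law}.
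\item \emph{Imperfect CSI.} For Rayleigh fading with CSI that is wrong with probability $\alpha$, the capacity under \eqref{eq:wz} is $\frac23(1-\alpha)\log P+O(\sqrt{\log P})$. In comparison, $C\sim(1-\alpha)\log P$ and $I_{\rm GMI}=O(1)$. See Theorem~\ref{thm:fading}.
\item \emph{The worst channels.} Always $C_d\ge C/(256\log\log M)-1$, and the order $\log\log M$ cannot be improved. See Theorem~\ref{thm:worst}.
\end{itemize}

The fraction $d/(d+1)$ has a simple explanation. Suppose that the channel resolves $q$ points and the code uses $K$ of them. The front end can erase every outlier that misses the constellation, so a fraction of about $K/q$ survives. The survivors blur a Euclidean decoder at relative scale $K/q$, which leaves room for $(q/K)^d$ points. Equating this number with $K$ gives $K=q^{d/(d+1)}$. The main work is to show that no code, and no geometry of the front end, escapes this count.

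\subsection{Related Works}

Nearest neighbor decoding of Gaussian codebooks was analyzed by Lapidoth \cite{lap96} for non-Gaussian noise, and by Lapidoth and Shamai \cite{ls} for imperfect CSI. The GNNDR has been extended to general constellations \cite{pz} and to channels with in-block memory \cite{liu}. These works concern the rates of particular random ensembles.

The mismatch capacity of a prescribed metric is unknown in general \cite{cn,mono,scar}. Codes with several layers can improve on a single random codebook \cite{lapmac,multi}. Our achievability proof follows this line and uses multilevel coding \cite{ih}.

Single-letter converses for a prescribed metric on a finite channel are due to Asadi Kangarshahi and Guill\'en i F\`abregas \cite{ag} and Somekh-Baruch \cite{sb}. We borrow from \cite{sb} the idea of an auxiliary receiver coupled to the actual one. The new step is to construct such a receiver for an arbitrary, unknown front end, with a bound on its information that does not depend on the front end. The construction uses maximum-volume bases, also called barycentric spanners \cite{ak}, and a standard leave-one-out argument \cite{gw}. We also use the fourth moment method \cite{berger}.

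Section~\ref{sec:model} sets up the problem. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the lower and upper bounds. Section~\ref{sec:cases} evaluates them in two case studies, and Section~\ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

The channel is memoryless with transition law $W_x=W(\cdot|x)$ on standard Borel alphabets. Except in Section~\ref{sec:fading}, the letter $Y$ denotes the whole observation, including any CSI. Logarithms are natural, $t^+=\max\{t,0\}$, $t^-=(-t)^+$, and $c_d$ denotes constants that depend only on $d$.

A code of length $N$ and rate $R$ assigns points $u_1(m),\dots,u_N(m)\in\R^d$ to each of $e^{NR}$ equiprobable messages. A modulator maps $u_n(m)$ to a channel input $x_n(m)$. A front end consists of estimates $g_n(y)\in\R^d$ and weights $w_n(y)\ge0$. The decoder is
\begin{equation}\label{eq:rule}
\widehat m=\arg\min_m\sum_{n=1}^N w_n(y_n)\,\|g_n(y_n)-u_n(m)\|^2 ,
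\end{equation}
and ties count as errors. The modulator and the front end may depend on $n$. We write $C_d$ for the supremum of rates achievable with vanishing average error probability. The rule \eqref{eq:wz} is the case $d=2$ with an affine modulator, a time-invariant front end, and $w$ proportional to $|f|^2$.

The converse covers a larger class. A \emph{rule of rank $r$} has the form
\begin{equation}\label{eq:rank}
\widehat m=\arg\min_m\Bigl\{b(m)+\sum_{n=1}^N\langle\phi_n(m),\psi_n(y_n)\rangle\Bigr\},
\end{equation}
with arbitrary $b(m)\in\R$, arbitrary $\phi_n(m)\in\R^r$, and arbitrary measurable maps $\psi_n$ into $\R^r$. Expanding the square shows that \eqref{eq:rule} has rank $d+1$, with $\psi=(w,wg)$ and $\phi=(\|u\|^2,-2u)$.

We often use the following fact. If $\xi=\log(d\mu/d\mu')$ is evaluated under the probability measure $\mu$, then
\begin{equation}\label{eq:tail}
\Pr(\xi<-t)\le e^{-t},\qquad\text{so}\qquad\E\,\xi^-\le1,\quad\E(\xi^-)^2\le2 .
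\end{equation}

\section{Achievable Rates}\label{sec:ach}

\subsection{Multilevel Codes}

Fix integers $b\ge2$ and $L\ge1$, and put $B=2b$. We use the constellation
\[
\mathcal U=\Bigl\{\sum_{l=1}^L2B^{-l}a_l:\ a_l\in\{0,\dots,b-1\}^d\Bigr\}\subset[0,1]^d ,
\]
which has $K=b^{dL}$ points. Two points whose digits agree at all levels below $l$ are within $\ell_\infty$ distance $B^{1-l}$. If in addition their digits differ at level $l$, their distance is at least $B^{-l}$.

\begin{thm}\label{thm:ach}
Let $U$ be uniform on $\mathcal U$, let $\Theta$ be independent of $U$, and let $Y$ be the output for an input $x(U,\Theta)$. Let $g$ and $w\ge0$ be functions of $(Y,\Theta)$ with
\begin{equation}\label{eq:norm}
\E\bigl[w\,\|U-g\|\bigr]\le1 .
\end{equation}
For $\beta>0$ put $p_l=\Pr(w\ge8\sqrt d\,B^{l+1}/\beta)$. Then
\begin{align}
C_d&\ge\sum_{l=1}^L\bigl[(p_l-\beta)\,d\log b-p_l\log2\bigr]^+,\label{eq:ach1}\\
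C_d&\ge d\,\E\min\{L\log B,(\log w)^+\}-c_d(L+\log B).\label{eq:ach2}
\end{align}
If $\Theta$ is constant, these rates are achieved with a time-invariant modulator and front end.
\end{thm}

{\it Proof:} For each level $l$ draw an independent codebook of rate $R_l$ with i.i.d.\ uniform digits. A message selects one codeword from each level, and their digits define $u_n(m)$. Draw $\Theta_1,\dots,\Theta_N$ i.i.d.\ as part of the code.

Let $G_l$ be the set of positions with $w_n\ge8\sqrt d\,B^{l+1}/\beta$. By the law of large numbers, with probability tending to one,
\[
|G_l|=(p_l+o(1))N\quad\text{for all }l,\qquad\sum_nw_n\|u_n-g_n\|\le2N .
\]
A wrong level-$l$ codeword is independent of the transmitted sequence and of $G_l$. It differs from the true one in fewer than $\beta N$ positions of $G_l$ with probability at most $2^{|G_l|}b^{-d(|G_l|-\beta N)}$. Take $R_l$ below the $l$th term of \eqref{eq:ach1}, and use a single codeword if that term is zero. By the union bound, with probability tending to one, every wrong codeword at every level $l$ differs from the true one in at least $\beta N$ positions of $G_l$.

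Now consider a wrong message with points $u'_n$, and let $l$ be the first level at which it is wrong. Its metric exceeds the true metric by
\[
\sum_nw_n\|u'_n-u_n\|^2+2\sum_nw_n\langle u'_n-u_n,u_n-g_n\rangle
\ \ge\ 8\sqrt d\,B^{1-l}N-4\sqrt d\,B^{1-l}N>0 .
\]
Some realization of the codebooks and of $\Theta_1,\dots,\Theta_N$ is as good as the average. This proves \eqref{eq:ach1}.

For \eqref{eq:ach2} take $\beta=1/B$. Then
\[
\sum_lp_l\ge\E\min\{L,(\log_Bw)^+\}-3-\log_B(8\sqrt d).
\]
Substitute this into \eqref{eq:ach1}, and use $\log b=\log B-\log2$ and $\log b\le B$. $\square$

Let $\rho(y)=\E[\|U-g(y)\|\mid y]$. The weight $w=\min\{1/\rho,B^L\}$ satisfies \eqref{eq:norm}. For $d=2$ the leading term of \eqref{eq:ach2} is then $\E\log(1/\rho^2)$, truncated at the resolution of the constellation. An error of unit size and probability $\epsilon$ contributes $\epsilon$ to the variance in \eqref{eq:gmi}, but it gives only $\rho^2=\epsilon^2$.

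\subsection{A Bound in Terms of the Information Density}

\begin{cor}\label{cor:spec}
Let $i=i(X;Y)$ be the information density of any channel under any input distribution. For every $\kappa\ge0$,
\[
C_d\ge\E\min\{\kappa,\ d\,(i-\kappa)^+\}-c_d(1+\sqrt\kappa).
\]
\end{cor}

{\it Proof:} Let $\Theta=(x(u))_{u\in\mathcal U}$ consist of independent samples from the input distribution. Take
\begin{equation}\label{eq:front}
g=\arg\max_{u\in\mathcal U}i(x(u);Y),\qquad w=\frac{e^{i(x(g);Y)}}{K\sqrt d}.
\end{equation}
Then $w\|U-g\|\le K^{-1}\sum_{u\ne U}e^{i(x(u);Y)}$. For $u\ne U$ the symbol $x(u)$ is independent of $Y$, so each summand has mean at most one. Hence \eqref{eq:norm} holds. Moreover $\log w\ge i-\log K-\log\sqrt d$.

We may assume $\kappa\ge1$. Choose $L=\lceil\sqrt\kappa\rceil$ and $b=\max\{2,\lfloor e^{\kappa/(dL)}\rfloor\}$. Then $|\log K-\kappa|\le dL\log2$ and $\log B\le\sqrt\kappa+\log4$. Since $dL\log B\ge\log K$, the claim follows from \eqref{eq:ach2}. $\square$

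\section{A Converse for All Codebooks and Front Ends}\label{sec:conv}

Throughout this section $r=d+1$. We construct an auxiliary observation $Z$ such that the conditional mean of $\psi(Y)$, given the input and $Z$, depends on $Z$ alone. A rule of rank $r$ cannot reliably separate messages that $Z$ leaves confused. To obtain such a $Z$, we quantize $\psi(Y)$ and cancel the quantization error by mixing in outliers.

\subsection{Two Geometric Lemmas}

The first lemma supplies coordinates adapted to an arbitrary distribution. A \emph{maximal basis} of a finite family of vectors is a subfamily that is a basis of their span and has the largest volume among such bases.

\begin{lem}\label{lem:sample}
Let $\xi_1,\dots,\xi_m,\xi$ be i.i.d.\ in $\R^r$, and let $e_1,\dots,e_{r'}$ be a maximal basis of $\xi_1,\dots,\xi_m$. With probability at least $1-r/(m+1)$, we have $\xi=\sum_sv_se_s$ with all $|v_s|\le1$.
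\end{lem}

{\it Proof:} Call one of the $m+1$ vectors exceptional if it has no such expansion in some maximal basis of the other $m$. Fix a maximal basis of all $m+1$ vectors. If a vector is not a member of this basis, then every maximal basis of the other $m$ is also maximal for all $m+1$. By Cramer's rule its coefficients are at most one in absolute value. So at most $r$ vectors are exceptional, and the claim follows by symmetry. $\square$

The second lemma rounds a point to a finite set. A small mass at the origin absorbs the radial direction, so the size of the set has exponent $d$ rather than $d+1$.

\begin{lem}\label{lem:round}
Let $0<\epsilon\le\frac12$ and $0<h\le\epsilon/(8r)$, and let $e_1,\dots,e_{r'}$ be the standard basis of $\R^{r'}$, with $r'\le r$. There is a set $\mathcal G\subset\R^{r'}$ with
\begin{equation}\label{eq:net}
|\mathcal G|\le r\Bigl(5+\frac8\epsilon\log\frac2h\Bigr)\Bigl(2+\frac2h\Bigr)^d
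\end{equation}
and the following property. For every $v\in[-1,1]^{r'}$ there are masses $\mu_0,\dots,\mu_{r'}$, with $t=1+\sum_{s\ge0}\mu_s\le1+2\epsilon$, such that
\[
th\le\mu_0\le2\epsilon,\qquad th\le\mu_s\le4h\quad(s\ge1),\qquad\frac1t\Bigl(v+\sum_{s\ge1}\mu_se_s\Bigr)\in\mathcal G .
\]
\end{lem}

{\it Proof:} If $\|v\|_\infty\le h$, take $t=1+\epsilon$. Otherwise take the smallest $t\in[1+\epsilon,1+2\epsilon]$ for which $\|v\|_\infty/t$ is an integer power of $\lambda=(1+2\epsilon)/(1+\epsilon)$. Put
\[
\gamma_s=h\Bigl(\Bigl\lceil\frac{v_s}{th}\Bigr\rceil+1\Bigr),\qquad\mu_s=t\gamma_s-v_s\in[th,2th),\qquad\mu_0=t-1-\sum_{s\ge1}\mu_s .
\]
Since $\sum_{s\ge1}\mu_s\le4rh\le\epsilon/2$, we have $\mu_0\in[\epsilon/2,2\epsilon]$. The required barycenter equals $\gamma$.

It remains to count the possible $\gamma$. There are at most $r$ choices for the index $s$ of a largest $|v_s|$. Since $\log\lambda\ge\epsilon/4$, at most $1+(4/\epsilon)\log(2/h)$ powers of $\lambda$ lie in $[h/2,1]$. Allowing for two signs, and for three values when $\|v\|_\infty\le h$, this $\gamma_s$ has at most $5+(8/\epsilon)\log(2/h)$ values. Each of the other coordinates, of which there are at most $d$, has at most $2+2/h$ values. $\square$

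\subsection{The Converse Theorem}

Let $c(x)\in\{0,1,2,\dots\}$ divide the inputs into classes. Suppose that each class has a probability measure $\nu_c$, its \emph{outlier law}, with
\begin{equation}\label{eq:outlier}
\alpha\,\nu_{c(x)}\le W_x\ll\nu_{c(x)}\qquad\text{for all }x,
\end{equation}
where $0<\alpha\le1$. One class suffices except in Section~\ref{sec:fading}.

Given a code, let $(X,Y)$ be the input and output at a uniformly random position. Let $G$ consist of that position and of $c(X)$, and let $Q_G$ be the law of $Y$ given $G$. Define
\[
i=\log\frac{dW_X}{dQ_G}(Y),\qquad j=\log\frac{dQ_G}{d\nu_{c(X)}}(Y),\qquad\ell=i+j=\log\frac{dW_X}{d\nu_{c(X)}}(Y).
\]
Thus $i$ is the information density, and $j$ measures how well the output can be told apart from an outlier.

\begin{thm}\label{thm:conv}
For all $d\ge1$, $\alpha\in(0,1]$ and $\Lambda\ge2$ there is $\delta=\delta(d,\alpha,\Lambda)>0$ with the following property. Assume \eqref{eq:outlier}, and consider a code of any length with $\E(\ell^+)^2\le\Lambda^2$ and $H(c(X))\le\Lambda$. If some rule of rank $d+1$ decodes it with error probability below $\delta$, then
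\begin{align}
R&\le\E\min\{i^+,\ d\,j^+\}+H(c(X))+c_d\log\frac\Lambda\alpha\label{eq:conv1}\\
&\le\frac d{d+1}\bigl(\E\,\ell+1\bigr)+H(c(X))+c_d\log\frac\Lambda\alpha .\label{eq:conv2}
\end{align}
\end{thm}

{\it Proof:} If $i,j>0$, then $\min\{i,dj\}\le(di+dj)/(d+1)$. Hence \eqref{eq:conv2} follows from \eqref{eq:conv1} and \eqref{eq:tail}. Since $i^+\le\ell^++j^-$ and $j^+\le\ell^++i^-$, \eqref{eq:tail} also gives
\begin{equation}\label{eq:second}
\E(i^+)^2\le3\Lambda^2,\qquad\E(j^+)^2\le3\Lambda^2 .
\end{equation}
We prove \eqref{eq:conv1} in four steps.

\emph{Step 1: the auxiliary observation.} Fix a value of $G$. Write $\psi$, $\nu$ and $Q$ for the corresponding front end, outlier law and output law, and put $W'_x=W_x-\alpha\nu\ge0$. For $0\le k\le\lceil\Lambda^2\rceil$ set
\[
\epsilon=\frac\alpha{3\Lambda^2},\qquad m_k=\lceil\Lambda^4e^k\rceil,\qquad h_k=\frac\epsilon{8rm_k}.
\]
Let $\mathbf o=(o_0,o_1,\dots,o_{\max_km_k})$ be i.i.d.\ with law $\nu$.

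Call $(x,y)$ \emph{eligible} if $dj^+<i^+$ and $j\le\Lambda^2$. In that case put $k=\lceil j^+\rceil$, which depends only on $y$. Take the lexicographically first maximal basis of the vectors $\psi(o_l)-\psi(o_0)$, $1\le l\le m_k$, and let $o_{(1)},\dots,o_{(r')}$ be the samples that form it. Call $y$ \emph{covered} if $\psi(y)-\psi(o_0)$ has coordinates $v\in[-1,1]^{r'}$ in this basis.

For an eligible and covered pair, Lemma~\ref{lem:round} with $h=h_k$ gives masses $\mu_s$ and a point $\gamma\in\mathcal G$. Put $z=(\mathbf o,k,\gamma)$, and form the following measure on pairs consisting of an output and an auxiliary value:
\begin{equation}\label{eq:piece}
\delta_{(y,z)}+\mu_0\,\delta_{(o_0,z)}+\sum_{s\ge1}\mu_s\,\delta_{(o_{(s)},z)} .
\end{equation}
In all other cases take the zero measure. Integrate over $\mathbf o$ and against $W'_x(dy)$.

Let $1-\theta(x,y)$ be the probability over $\mathbf o$ that the pair is eligible and covered. The first term of \eqref{eq:piece} contributes $(1-\theta)W'_x$ to the output marginal. The other terms contribute a measure $\nu'$. The basis points are among $m_k$ samples from $\nu$, and $4h_km_k\le\epsilon$, so
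\[
\nu'\le(2\epsilon+\epsilon)\,\nu\le\alpha\nu .
\]
The unused part of $W_x$ is therefore the nonnegative measure
\[
\rho_x=\theta W'_x+(\alpha\nu-\nu').
\]
On this part we set $Z=Y$ and call $Z$ \emph{plain}. We have defined a joint law of $(Y,Z)$ given $x$ whose output marginal is exactly $W_x$.

\emph{Step 2: conditional moments.} If $Z$ is plain, then $\psi(Y)$ is a function of $Z$. Otherwise, given $x$ and $z=(\mathbf o,k,\gamma)$, the law of $Y$ is a mixture of normalized measures \eqref{eq:piece}. In the coordinates above, $\psi(Y)$ has mean $\gamma$ under each of them. So in both cases
\begin{equation}\label{eq:mean}
\E[\psi(Y)\mid X,Z,G]\ \text{ is a function of }(Z,G).
\end{equation}

Let $\varphi$ be a linear functional, and let $\xi$ be $\varphi(\psi(Y))$ minus its conditional mean. Suppose that $Z$ is not plain, and let $A$ be the largest absolute value of $\varphi$ on a basis vector. All coordinates lie in $[-1,1]$, so $|\xi|\le2rA$. The origin and each basis point have conditional probability at least $h_k$, so the conditional variance is at least $h_kA^2/2$. Hence, conditionally on $(X,Z,G)$,
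\begin{equation}\label{eq:kurt}
\E\,\xi^4\le K_0(\E\,\xi^2)^2,\qquad K_0=\frac{8r^2}{\min_kh_k}.
\end{equation}
This also holds for plain $Z$, where $\xi=0$. The constant $K_0$ depends only on $d$, $\alpha$ and $\Lambda$.

\emph{Step 3: the information in $Z$.} The quantity $I(X;Z|G)$ is at most the mean divergence of the conditional law of $Z$ from any reference law depending on $G$. Choose the reference as an equal mixture of three laws. Two of them are $Q$ and $\nu$, on plain values. The third draws $\mathbf o$ from its own law, then $k$ uniformly, then $\gamma$ uniformly from $\mathcal G$.

By the log-sum inequality and $\alpha\nu-\nu'\le\nu$, the plain values contribute at most
\[
\int\log\frac{3\,d\rho_x}{d(Q+\nu)}\,d\rho_x\le\log3+\int\theta\,i^+\,dW_x .
\]
For the other values, the density of $z$ with respect to the law of $\mathbf o$ times counting measure is at most $(1+2\epsilon)(1-\alpha)\le1$. There are at most $2\Lambda^2$ values of $k$. By \eqref{eq:net}, the log-ratio to the reference is therefore at most
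\[
\log(6\Lambda^2|\mathcal G|)\le dj^++c_d\log(\Lambda/\alpha).
\]
Each measure \eqref{eq:piece} has mass at most $1+2\epsilon$, and $2\epsilon dj^+\le d$ on eligible pairs. Thus
\begin{equation}\label{eq:info0}
I(X;Z|G)\le\E\bigl[\theta\,i^++(1-\theta)\,dj^+\bigr]+c_d\log(\Lambda/\alpha).
\end{equation}

Let $E$ be the event $dj^+<i^+$. Off $E$ we have $\theta=1$, so the bracket in \eqref{eq:info0} equals $\min\{i^+,dj^+\}$. On $E$ it exceeds this minimum by at most $\theta i^+$. By \eqref{eq:second}, $\Pr(j>\Lambda^2)\le3/\Lambda^2$. On the set where $\lceil j^+\rceil=k$ we have $Q\le e^k\nu$. By Lemma~\ref{lem:sample}, the probability that $Y$ lies in this set and is not covered is at most $e^kr/(m_k+1)\le r/\Lambda^4$. Summing over $k$ gives $\E[\theta1_E]\le(3+2r)/\Lambda^2$. The Cauchy--Schwarz inequality and \eqref{eq:second} then give $\E[\theta i^+1_E]\le\sqrt{3(3+2r)}$.

Consequently
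\begin{equation}\label{eq:info}
H(c(X))+I(X;Z|G)\le I_*:=\E\min\{i^+,dj^+\}+H(c(X))+c_d\log(\Lambda/\alpha).
\end{equation}
Note that $I_*$ is bounded in terms of $d$, $\alpha$ and $\Lambda$.

\emph{Step 4: a competing message.} Let $\mathsf m$ be the transmitted message. Generate the auxiliary observations independently across positions given $\mathsf m$, and let $\mathbf Z$ consist of all of them together with the classes of the transmitted symbols. By \eqref{eq:info}, $I(\mathsf m;\mathbf Z)\le NI_*$.

Suppose that $R>I_*+1$. Draw $\mathsf m'$ from the posterior law of $\mathsf m$ given $\mathbf Z$, independently of everything else. Fano's inequality gives
\[
\Pr(\mathsf m'\ne\mathsf m)\ge\frac{R-I_*-\log2}R\ge\frac{1-\log2}{I_*+1}.
\]
Let $D$ be the score of $\mathsf m$ minus the score of $\mathsf m'$ in \eqref{eq:rank}. The decoder errs if $\mathsf m'\ne\mathsf m$ and $D\ge0$.

By \eqref{eq:mean}, the conditional mean $\Delta=\E[D\mid\mathsf m,\mathsf m',\mathbf Z]$ changes sign when the two messages are exchanged. The messages are exchangeable given $\mathbf Z$, so
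\[
\Pr(\mathsf m'\ne\mathsf m,\ \Delta\ge0)\ge\tfrac12\Pr(\mathsf m'\ne\mathsf m).
\]
Given $(\mathsf m,\mathsf m',\mathbf Z)$, the variable $\Sigma=D-\Delta$ is a sum of independent centered terms satisfying \eqref{eq:kurt}. If its variance is $\sigma^2$, then $\E\,\Sigma^4\le(K_0+3)\sigma^4$. H\"older's inequality gives $\E|\Sigma|\ge\sigma/\sqrt{K_0+3}$. Since $\frac12\E|\Sigma|=\E\,\Sigma^+\le\sigma\sqrt{\Pr(\Sigma\ge0)}$, we obtain
\[
\Pr(\Sigma\ge0)\ge\frac1{4(K_0+3)},
\]
which also holds when $\sigma=0$.

The error probability is thus at least $(1-\log2)/\bigl(8(K_0+3)(I_*+1)\bigr)$. This is bounded below by a positive $\delta(d,\alpha,\Lambda)$. A code with smaller error probability has $R\le I_*+1$, which is \eqref{eq:conv1}. $\square$

\subsection{The $d/(d+1)$ Law}

Let $W_0$ be any discrete memoryless channel with $M$ inputs and capacity $C_0$. Let $Q^*$ be its capacity-achieving output law, let $Q_{\rm u}$ be its output law under uniform input, and put $\nu=(Q^*+Q_{\rm u})/2$. For $0<\alpha<1$ let
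\[
W=(1-\alpha)W_0+\alpha\nu .
\]

\begin{cor}\label{cor:law}
We have
\[
C_d(W)\le\frac d{d+1}\,C(W)+c_d\log\frac{2+\log M}\alpha .
\]
Now fix $\alpha$, and consider a sequence of channels $W_0$ with $C_0/\log(2+\log M)\to\infty$. Suppose that the information density $i_0$ under the capacity-achieving input satisfies $i_0/C_0\to1$ in probability. Then
\[
\liminf\frac{C_d(W_0)}{C_0}\ge\frac d{d+1},\qquad\lim\frac{C_d(W)}{C(W)}=\frac d{d+1}.
\]
\end{cor}

{\it Proof:} We have $\ell\le\log2M$, so we may take $\Lambda=2+\log M$. For every $x$, $D(W_0(\cdot|x)\|Q^*)\le C_0$. By convexity, $D(W_x\|\nu)\le(1-\alpha)(C_0+\log2)$. This bounds both $\E\,\ell$ and $C(W)$. Revealing whether the output was replaced gives $C(W)\ge(1-\alpha)C_0-\log2$. The first claim now follows from \eqref{eq:conv2}.

For the lower bounds use Corollary~\ref{cor:spec} with $\kappa=dC_0/(d+1)$. For $W_0$ the result is immediate. For $W$ use the same input distribution, and let $Q$ be the output law. When the output is not replaced,
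\[
i\ge i_0+\log(1-\alpha)-\log\frac{Q(Y)}{Q^*(Y)} .
\]
By \eqref{eq:tail} the last logarithm is bounded above in probability. So $i\ge(1-o(1))C_0$ with probability at least $1-\alpha-o(1)$, and $C_d(W)\ge(1-\alpha-o(1))\kappa$. $\square$

\section{Case Studies}\label{sec:cases}

\subsection{Fading Channels with Imperfect CSI}\label{sec:fading}

Consider the channel
\begin{equation}\label{eq:fading}
Y=SX+Z_0,\qquad S,Z_0\ \text{independent }\CN(0,1),
\end{equation}
under an average power constraint $P$. The CSI $V$ equals $S$ with probability $1-\alpha$. With probability $\alpha$ it is an independent copy of $S$, and the receiver is not told which case holds. Given $X=x$ and $V=v$, the output has law
\[
(1-\alpha)\,\CN(vx,1)+\alpha\,\CN(0,1+|x|^2).
\]
Let $C_{\rm GNND}$ be the supremum of rates achievable under \eqref{eq:wz}, over all codebooks and all $g$ and $f$.

\begin{thm}\label{thm:fading}
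For fixed $0<\alpha<1$, as $P\to\infty$,
\begin{align*}
C&=(1-\alpha)\log P+O(\log\log P),\\
C_{\rm GNND}&=\tfrac23(1-\alpha)\log P+O(\sqrt{\log P}),\\
I_{\rm GMI}&=O(1).
\end{align*}
The upper bound on $C_{\rm GNND}$ holds for every rule of rank three.
\end{thm}

{\it Proof:} \emph{Upper bounds.} Put $c(x)=\lceil\log_2(1+|x|^2)\rceil$ and $\sigma_c^2=2^{c-1}$, so that
\[
\sigma_{c(x)}^2<1+|x|^2\le2\sigma_{c(x)}^2 .
\]
Under $\nu_c$ let $V\sim\CN(0,1)$ and $Y\sim\CN(0,\sigma_c^2)$ be independent. Since $\CN(0,1+|x|^2)\ge\frac12\CN(0,\sigma_{c(x)}^2)$, condition \eqref{eq:outlier} holds with $\alpha/2$ in place of $\alpha$.

The variable $c(X)$ is a nonnegative integer with mean $O(\log P)$, so $H(c(X))=O(\log\log P)$. The conditional density of $Y$ is at most $1/\pi$, so
\[
\ell\le\log(1+|X|^2)+\frac{2|Y|^2}{1+|X|^2}.
\]
The last term is exponential with mean two, and $t\mapsto\log^2(e+t)$ is concave. We may therefore take $\Lambda=O(\log P)$.

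The divergence of $\CN(vx,1)$ from $\CN(0,\sigma_{c(x)}^2)$, averaged over $v$, is at most $\log\sigma_{c(x)}^2+1$. That of $\CN(0,1+|x|^2)$ is at most one. By convexity,
\[
\E\,\ell\le(1-\alpha)\log(1+P)+1 .
\]
Now \eqref{eq:conv2} with $d=2$ gives the upper bound on $C_{\rm GNND}$. The inequality $I(X;Y,V)\le H(c(X))+\E\,\ell$ gives the upper bound on $C$.

\emph{Lower bounds.} Revealing whether the CSI is correct adds at most $\log2$ to the mutual information. Hence $C\ge(1-\alpha)\E\log(1+P|S|^2)-\log2$.

For $C_{\rm GNND}$, apply Theorem~\ref{thm:ach} with $d=2$, constant $\Theta$, and
\[
L=\lceil\sqrt{\log P}\rceil,\qquad b=\lfloor P^{1/(3L)}\rfloor,\qquad x(u)=\sqrt{P/8}\,\bigl((1+u_1)+\jmath(1+u_2)\bigr).
\]
The modulator is affine, so the decoder has the form \eqref{eq:wz}. We have $P/4\le|x(u)|^2\le P$, $K\le P^{2/3}$ and $P^{1/3}\le B^L\le2^LP^{1/3}$. For large $P$, distinct inputs are at distance at least $P^{1/7}$.

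Let $g$ be the point $u\in\mathcal U$ that minimizes $|y-vx(u)|$. Accept the observation if $|v|\ge1/\log P$ and $|y-vx(g)|\le\log P$. There are two cases.
\begin{itemize}
\item If the CSI is correct, the observation is accepted with probability $1-O(\log^{-2}P)$. Acceptance with $g\ne U$ requires $|Z_0|\ge\log P$, which has probability at most $1/P$.
\item If the CSI is wrong, the conditional density of $Y$ is at most $4/(\pi P)$, and the acceptance region has area at most $\pi K\log^2P$.
\end{itemize}
Acceptance with $g\ne U$ thus has probability at most $5P^{-1/3}\log^2P$. Put $w=P^{1/3}/(8\log^2P)$ on acceptance, and $w=0$ otherwise. Since $\|U-g\|\le\sqrt2$, condition \eqref{eq:norm} holds. Then \eqref{eq:ach2} gives the rate $\frac23(1-\alpha)\log P-O(\sqrt{\log P})$.

\emph{Gaussian codebooks.} By \cite[Thm.~1]{wz}, the optimal GMI is \eqref{eq:gmi} when $\omega<P$. Without this assumption, the pointwise maximization in their proof shows that \eqref{eq:gmi} is still an upper bound. Let $F$ be the event that the CSI is wrong. Given $F$ and $(y,v)$, the input is circularly symmetric, so $\omega(y,v)\ge\E[|X|^21_F\mid y,v]$. For $P\ge1$, restricting to $P/2\le|X|^2\le P$ gives
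\[
\omega(y,v)\ge\frac{c\,\alpha\,e^{-2|y|^2/P}}{p(y|v)}
\]
with an absolute constant $c>0$. Hence $I_{\rm GMI}\le\log P-h(Y|V)+O(1)$. Finally, $h(Y|V)\ge h(Y|S,V)\ge\log P-O(1)$. $\square$

At high power, the Gaussian codebook accounts for two thirds of the gap between $I_{\rm GMI}$ and $C$, and a better code recovers this part. The remaining third belongs to the decoder.

Block processing cannot remove the loss entirely. A front end that acts on $k$ symbols at a time, with a $k\times k$ scaling matrix, gives a rule of rank $k^2+2k$ for the $k$-fold channel. Applying the same argument with product outlier laws bounds its pre-log by $(1-\alpha)\bigl(1-1/(k^2+2k)\bigr)$.

\subsection{Random Linear Measurements and the Worst Channels}

Let the input be $x\in\mathbb F_2^m$. The CSI consists of an integer $T\in\{0,\dots,m\}$ with an arbitrary law, and a uniformly random binary $T\times m$ matrix $A$. With probability $1-\alpha$ the receiver also sees $Ax$. Otherwise it sees a uniformly random vector of length $T$. Take $0<\alpha\le\frac12$, and put
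\[
\tau=T\log2,\qquad\Phi=(1-\alpha)\sup_{\kappa\ge0}\E\min\{\kappa,d(\tau-\kappa)^+\}.
\]

\begin{prop}\label{prop:hash}
For this channel, $C\ge(1-\alpha)\E\,\tau-2\log2$ and
\[
\Phi-c_d\sqrt m\le C_d\le\Phi+c_d\log\frac{m+2}\alpha .
\]
\end{prop}

{\it Proof:} The left kernel of $A$ has expected size at most two, so $\E[T-\operatorname{rank}A]\le1$. Under uniform input this gives the bound on $C$. It also gives the lower bound on $C_d$ by Corollary~\ref{cor:spec}, because $i\ge\log(1-\alpha)+(\operatorname{rank}A)\log2$ when the output is not replaced, and only $\kappa\le m\log2$ matters.

For the upper bound, let $\nu$ be the law of the replaced observation. Then $\ell\le m\log2$, and we take $\Lambda=m+2$. Since $Q_G\ge\alpha\nu$, we have $i\le\ell+\log(1/\alpha)$. Given that the output is replaced, $\E\,\ell^+\le\E\,e^\ell=1$. This case therefore contributes at most $1+\log(1/\alpha)$ to \eqref{eq:conv1}.

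Suppose that the output is not replaced. Fix the position, let $\pi$ be the input law there, and fix $x$ and $T$. Put $\kappa=-\log\pi(x)$, so that $i\le\kappa$. We have
\[
e^j=\alpha+(1-\alpha)\,2^T\,\pi\{x':Ax'=Ax\}.
\]
Each $x'\ne x$ satisfies $Ax'=Ax$ with probability $2^{-T}$, so the mean of $e^j$ over $A$ is at most $1+e^{\tau-\kappa}$. By Jensen's inequality,
\[
\E\,j^+\le\log(2+e^{\tau-\kappa})\le(\tau-\kappa)^++\log3 .
\]
By concavity of the minimum, $\E\min\{i^+,dj^+\}\le\min\{\kappa,d(\tau-\kappa)^+\}+d\log3$. Average over $T$, $x$ and the position, and apply \eqref{eq:conv1}. $\square$

Since the law of $T$ is arbitrary, the expression in Corollary~\ref{cor:spec} is, up to lower-order terms, the best guarantee that the information density alone can give. It also determines the worst-case loss.

\begin{thm}\label{thm:worst}
Every discrete memoryless channel with $M\ge16$ inputs satisfies
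\[
C_d\ge\frac C{256\log\log M}-1 .
\]
For each fixed $d$ there is a sequence of channels with $M\to\infty$, $C_d\to\infty$, and
\[
\frac C{C_d}\ge\Bigl(\frac1{4\log2}-o(1)\Bigr)\log\log M .
\]
\end{thm}

{\it Proof:} For the second claim, use Proposition~\ref{prop:hash} with $\alpha=\frac12$ and $m=4^J$. Let $T=2^{J+l}$ with probability $2^{-l}$ for $1\le l\le J$, and $T=0$ otherwise. Then $\E\,\tau=J2^J\log2$, while $\kappa\Pr(\tau>\kappa)\le2^{J+1}\log2$ for all $\kappa$. Hence
\[
C\ge J2^{J-1}\log2-O(1),\qquad C_d\le2^J\log2+O(J).
\]
The claim follows because $\log\log M=2J\log2+O(1)$. That $C_d\to\infty$ follows from \eqref{eq:worstlow} below, or from Corollary~\ref{cor:spec} with $\kappa=2^J\log2$.

For the first claim it suffices to take $d=1$. Put $\lambda=\log\log M\ge1$. We may assume $C\ge49\lambda$, since otherwise the bound is negative. Let $\pi$ be a capacity-achieving input law. Since $i\le-\log\pi(X)$, the event $i>2\log M$ contributes at most $2(\log M)/M\le1$ to $C=\E\,i$. The interval $[40\lambda,2\log M]$ is covered by at most $4\lambda$ intervals $[\tau,2\tau)$ whose left endpoints lie in it. So for one such $\tau$, the probability $p=\Pr(i\ge\tau)$ satisfies
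\[
p\tau\ge\frac{C-41\lambda}{8\lambda}\ge1 .
\]
In particular $p\ge1/(2\log M)$.

Apply \eqref{eq:ach1} with $L=1$, $b=\lfloor e^{\tau/8}\rfloor$, $\beta=p/2$ and the front end \eqref{eq:front}. With probability at least $p$,
\[
w\ge e^{7\tau/8}\ge128\,e^{\tau/4+\lambda}\ge8B^2/\beta ,
\]
so $p_1\ge p$. Since $\tau\ge40$,
\begin{equation}\label{eq:worstlow}
C_1\ge p\Bigl(\frac12\log b-\log2\Bigr)\ge\frac{p\tau}{32}\ge\frac{C-41\lambda}{256\lambda}.
\end{equation}
This proves the first claim. $\square$

\section{Conclusion}\label{sec:concl}

We have determined, to leading order, what generalized nearest neighbor decoding can achieve over all codebooks on channels with typical-looking outliers and a concentrated information density, and we have found its worst-case loss over all channels. Two consequences follow for receiver design. The GMI of a Gaussian codebook can understate the capability of the rule by an unbounded factor, and multilevel codes recover the difference. On the other hand, a fixed fraction of outliers costs a fraction $1/(d+1)$ of the capacity, which no codebook or symbol-by-symbol front end can restore.

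The results have limits. They hold up to lower-order terms, and they concern the optimum over front ends. They do not give the mismatch capacity of a prescribed metric, and they do not address the product-space conjecture of Csisz\'ar and Narayan \cite{cn,scar}. We have also not determined the best pre-log that a single i.i.d.\ codebook, with an optimized constellation, achieves on the channel \eqref{eq:fading}.

\end{document}
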